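\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\disc}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condG}{Condition G}
\newtheorem*{condT}{Condition T}
\newtheorem*{condV}{Condition V}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

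\begin{document}

\title{Repeated crossings, Peano curves and Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kemppainen and Smirnov proved that a bound on unforced crossings makes a family of random planar curves precompact, with Loewner curves as limits. Their hypothesis excludes space-filling limits. We replace it by the weaker requirement that a long quadrilateral is unlikely to be crossed three times, which the Peano curve of the uniform spanning tree also satisfies. For lattice curves this alone gives precompactness, with the optimal tortuosity bound. If the driving functions converge as well, then every limit is a Loewner curve, possibly with loops inserted in the bubbles that it swallows. In particular, convergence of the driving functions implies uniform convergence to SLE$(\kappa)$ for all $\kappa\ge 8$.

Under the original hypothesis we also sharpen the conclusions. The curves are H\"older continuous with an exponent above $1/2$, and the driving functions have Gaussian tails and L\'evy's modulus of continuity. Both statements are best possible.
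\end{abstract}

\tableofcontents

\section{Introduction}

A proof that a lattice interface converges to Schramm's SLE \cite{Sch} usually has two parts. A martingale observable identifies the limit of the Loewner driving functions. Then a priori estimates have to show that the curves themselves converge, because a driving function hardly notices what happens behind a narrow passage.

The standard tool for the second part is the theorem of Kemppainen and Smirnov \cite[Theorem~1.5]{KS}, which builds on the work of Aizenman and Burchard \cite{AB}. Its hypothesis is that, given any initial segment, the curve is unlikely to cross a long quadrilateral that it could avoid. Its conclusion is that the laws are tight, and that each limit is a H\"older curve described by the Loewner equation. Moreover, the driving function has an exponential moment and is H\"older continuous of every order below $1/2$.

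This hypothesis confines the theorem to $\kappa<8$, since a space-filling curve avoids nothing. The later results of Karrila \cite{Kar} on rough domains and of Binder and Richards \cite{BR} on rates of convergence use the same hypothesis. The criterion of Sheffield and Sun \cite{SS}, based on driving functions in both directions, also excludes space-filling limits. Abuzaid \cite{Abu} has characterized precompactness in terms of crossing numbers, and shown that a multiple crossing exponent greater than one suffices; that work does not address the Loewner description. For $\kappa=8$, the convergence proofs \cite{LSW,HLW} rely on estimates particular to spanning trees \cite{Sch,ABNW}. In \cite[Section~4.6]{KS} it is suggested that the spanning tree Peano curve can instead be handled through the probability of \emph{more than two} crossings. A treatment of that model by Kemppainen is announced there; we are not aware that it has appeared.

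We take up this suggestion and turn it into a general theorem, whose hypothesis is weaker than that of \cite{KS} and allows an arbitrarily small crossing exponent. We then return to the original hypothesis and bring the regularity statements of \cite[Theorem~1.5]{KS} to their optimal form.

\subsection{The setting and the conditions}

A curve is a continuous map $[0,1]\to\C$, constant on no subinterval and taken up to reparametrization. The space of curves with the uniform metric is denoted by $X$. Throughout, $\Sigma$ is a family of laws of simple curves $\gamma$ that join $-1$ to $1$ through the unit disc $\disc$. Other simply connected domains are treated by mapping them conformally onto $\disc$.

Put $D_t=\disc\setminus\gamma[0,t]$, and let $(\F_t)$ be the right-continuous filtration generated by the curve. A \emph{quadrilateral} $Q$ of $D_t$ is the part of $D_t$ between two disjoint crosscuts, called its \emph{ends}. Its two \emph{sides} are arcs of prime ends of $D_t$. The modulus $m(Q)$ is the extremal distance between the ends, and a \emph{crossing} is an arc joining the ends. Whenever we count arcs of $\gamma$, their time intervals must have disjoint interiors. We call $Q$ \emph{avoidable} if it does not separate $\gamma(t)$ from $1$. Conditional bounds are understood to hold almost surely, for all quadrilaterals at once.

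One of the equivalent forms \cite[Proposition~2.6]{KS} of the Kemppainen--Smirnov hypothesis reads as follows.

\begin{condG}
There are $K,\eps>0$ such that for all $\P\in\Sigma$, all stopping times $\tau$ and all avoidable quadrilaterals $Q$ of $D_\tau$,
\[
\P\big(\gamma[\tau,1]\text{ crosses }Q\,\big|\,\F_\tau\big)\le Ke^{-\eps m(Q)}.
\]
\end{condG}

Our hypothesis lets the curve enter any fjord and come out again, and restricts only further crossings.

\begin{condT}
There are $K,\eps>0$ such that for all $\P\in\Sigma$, all stopping times $\tau$ and all quadrilaterals $Q$ of $D_\tau$,
\[
\P\big(\gamma[\tau,1]\text{ crosses }Q\text{ three times}\,\big|\,\F_\tau\big)\le Ke^{-\eps m(Q)}.
\]
\end{condT}

We also need a qualitative assumption on each single law. Let $V_p(\gamma)$ be the supremum of $\sum_i|\gamma(t_i)-\gamma(t_{i-1})|^p$ over all partitions.

\begin{condV}
For each $\P\in\Sigma$ there is $p<\infty$ such that $V_p(\gamma)<\infty$ almost surely.
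\end{condV}

No uniformity is asked for here. Conformal images of lattice paths in polygonal domains are rectifiable, so for them Condition~V is automatic. Condition~G implies both T and V; see Proposition~\ref{prop:GT}.

\subsection{Main results}

Let $\NN(\ell)$ be the largest number of arcs of $\gamma$ of diameter at least $\ell$. Let $\Phi(z)=i(1+z)/(1-z)$ and $\hat\gamma=\Phi\circ\gamma$. If $\gamma$ reaches $1$ only at its end, then for $t<1$ we write $H_t$ for the unbounded component of $\half\setminus\hat\gamma[0,t]$, and $2\upsilon(t)$ for the half-plane capacity of $\half\setminus H_t$. The driving function of a simple curve $\gamma$ is that of $\hat\gamma$, in the time $\upsilon$.

A \emph{hidden arc} is the restriction of $\hat\gamma$ to a nondegenerate interval on which $\upsilon$ is constant. A \emph{bubble} of a curve $\eta$ in $\overline\half$ is a bounded component of $\half\setminus\eta[0,u]$ for some $u$.

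\begin{theorem}\label{thm:main}
If $\Sigma$ satisfies Conditions T and V, then there is $C=C(K,\eps)$ such that
\begin{equation}\label{eq:tort}
\E\,\NN(\ell)\le C\ell^{-2}\qquad\text{for all }\P\in\Sigma\text{ and }0<\ell\le1 .
\end{equation}
The family $\Sigma$ is tight, and under every weak limit almost surely
\begin{enumerate}
\item[(i)] $\gamma$ reaches $1$ only at its end, and has a $\beta$-H\"older parametrization for every $\beta<1/2$.
\end{enumerate}
Suppose in addition that the driving functions form a tight family in $C[0,\infty)$. Then every joint weak limit $(\gamma,W)$ almost surely has the following properties.
\begin{enumerate}
\item[(ii)] The Loewner chain driven by $W$ is generated by a curve $\eta$. We have $\upsilon(t)\to\infty$ as $t\to1$, and $H_t$ is the domain of this chain at time $\upsilon(t)$. Every maximal hidden arc is a closed loop, and erasing these loops from $\hat\gamma$ leaves $\eta$.
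\item[(iii)] Every hidden arc shares a nondegenerate continuum with the closure of some bubble of $\eta$.
\item[(iv)] If $\eta$ has no bubbles, then $\upsilon$ is strictly increasing and $\hat\gamma=\eta\circ\upsilon$.
\end{enumerate}
\end{theorem}

The order of \eqref{eq:tort} is optimal, since a curve that fills the disc has $\NN(\ell)\ge c\ell^{-2}$. In applications, tightness of the driving functions comes from the observable. It also follows from Condition~G, or from its consequence \eqref{eq:W} below.

The second theorem keeps the hypothesis of \cite{KS} and strengthens the conclusion.

\begin{theorem}\label{thm:sharp}
Suppose that $\Sigma$ satisfies Condition G.
\begin{enumerate}
\item[(a)] There is $p<2$ such that $V_p(\gamma)$ is tight in $\Sigma$. Hence every limit curve almost surely has a H\"older parametrization with exponent $1/p>1/2$.
\item[(b)] There are $c,C>0$ such that, for all $t>0$, all laws in $\Sigma$ and all their weak limits,
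\begin{equation}\label{eq:levy}
\E\exp\Big(c\sup_{0\le u<u'\le t}\frac{|W_{u'}-W_u|^2}{(u'-u)\log\big(et/(u'-u)\big)}\Big)\le C .
\end{equation}
In particular, $\E\exp\big(c\max_{u\le t}W_u^2/t\big)\le C$.
\end{enumerate}
\end{theorem}

\begin{remark}
SLE$(\kappa)$ with $0<\kappa\le4$ is simple and satisfies Condition~G \cite[Section~1.4]{KS}. So neither the Gaussian tail nor, by L\'evy's theorem, the modulus in \eqref{eq:levy} can be improved. In (a), no single $p<2$ serves for all families. Indeed, the diameter $[-1,1]$ crosses no avoidable quadrilateral of large modulus. Its images under quasiconformal self-maps of $\disc$ fixing $\pm1$ therefore satisfy Condition~G, and among them are snowflake curves of dimension arbitrarily close to two.
\end{remark}

\subsection{The application to space-filling limits}

\begin{corollary}\label{cor:sle}
Let $\kappa\in[0,4]\cup[8,\infty)$. Suppose that the laws of $\gamma_n$ satisfy Conditions T and V, and that the driving functions converge in law to $\sqrt\kappa$ times a Brownian motion. Then $\gamma_n$, parametrized by capacity, converges in law to SLE$(\kappa)$ in $(\disc,-1,1)$, uniformly on $[0,\infty]$.
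\end{corollary}

\begin{proposition}\label{prop:ust}
The Peano curve of the uniform spanning tree on $\Z^2$ satisfies Condition T with absolute constants.
\end{proposition}

The Peano curve violates Condition~G \cite[Section~4.6]{KS}, so T is strictly weaker than G. Its convergence to SLE$(8)$ is due to Lawler, Schramm and Werner \cite{LSW}. In that result, the passage from driving functions to curves is now an instance of a general theorem.

\begin{remark}
For $4<\kappa<8$, Theorem~\ref{thm:main} identifies the limit only up to loops in the bubbles of SLE$(\kappa)$. Discrete versions of space-filling SLE suggest that Condition~T cannot give more, although we do not prove this. In that range the loops are excluded by Condition~G, as shown in \cite{KS}. We do not know whether Condition~V can be omitted.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec:cond} compares the conditions and derives a geometric form of Condition~T. Theorem~\ref{thm:main} and Corollary~\ref{cor:sle} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:ust} treats the spanning tree. The standard facts (A1)--(A4) on conformal maps are listed in the appendix.

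\section{Relations between the conditions}\label{sec:cond}

We write $B(z,r)$ for the open disc and $A(z,r,R)=\{w:r<|w-z|<R\}$. For a stopping time $\tau<1$, let $\gamma^\tau$ be the curve from $0$ to $\infty$ in $\half$ obtained by applying to $\hat\gamma[\tau,1)$ the Loewner map of $H_\tau$, translated so that the tip goes to $0$.

\subsection{Condition G implies Condition T}

We use three results of \cite{KS}, all under Condition~G.

First, the condition is conformally invariant and equivalent to a power bound for unforced crossings of annuli \cite[Proposition~2.6]{KS}. Apply this to the conditional law of $\gamma^\tau$, at time zero and at its exit time from $B(0,R)$. We get $K_1,\Delta>0$ such that, for real $x\ne0$,
\begin{align}
\P\big(\gamma^\tau\text{ meets }\overline{B(x,r)}\,\big|\,\F_\tau\big)&\le K_1(r/|x|)^\Delta,\label{eq:G1}\\
\P\big(\gamma^\tau\text{ returns to }\overline{B(0,r)}\text{ after leaving }B(0,R)\,\big|\,\F_\tau\big)&\le K_1(r/R)^\Delta.\label{eq:G2}
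\end{align}
Second \cite[Section~3.2]{KS}, the curves have H\"older parametrizations with some fixed exponent, and there are $C_k$ and $\Delta_k\to\infty$ with
\begin{equation}\label{eq:H1}
\P\big(\gamma\text{ crosses }A(z,r,R)\ k\text{ times}\big)\le C_k(r/R)^{\Delta_k}.
\end{equation}
Third \cite[Section~3.3]{KS}, $W$ is defined on $[0,\infty)$, and $\max_{u\le h}|W_u|/\sqrt h$ has an exponential moment bounded in terms of the constants in Condition~G.

\begin{proposition}\label{prop:GT}
Condition G implies Conditions T and V.
\end{proposition}

\begin{proof}
Condition~V follows from H\"older continuity. To prove T, cut $Q$ into five consecutive quadrilaterals of modulus $m'=m(Q)/5$. One of them, $Q'$, has neither $\gamma(\tau)$ nor $1$ on its boundary. If $Q'$ is avoidable, Condition~G applies.

Otherwise the image of $Q'$ in $\half$ separates $0$ from $\infty$. Let $r$ be the maximum of $|z|$ on its inner end, and $R$ the minimum on its outer end. Reflection in $\R$ and Teichm\"uller's modulus theorem \cite[Chapter~4]{Ahl} give $e^{\pi m'}\le16(R/r+1)$. For large $m'$, three crossings thus imply the event in \eqref{eq:G2} with $r/R\le32e^{-\pi m'}$.
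\end{proof}

\subsection{A geometric form of Condition T}

An annulus may contain many fjords of $D_\tau$, and a Peano curve enters all of them. So we cannot bound the probability of three crossings of an annulus, but only that of three \emph{parallel} ones. Let $F_\tau(r,R)$ be the event that some component $I$ of $D_\tau\cap B(\gamma(\tau),r)$ and some component $O$ of $D_\tau\setminus\overline{B(\gamma(\tau),R)}$ are joined by three arcs of $\gamma(\tau,1)$.

\begin{lemma}\label{lem:geom}
Under Condition T we have $\P(F_\tau(r,R)\mid\F_\tau)\le\omega(R/r)$, where the function $\omega$ depends only on $K,\eps$ and tends to zero at infinity.
\end{lemma}

\begin{proof}
Condition on $\F_\tau$, and put $z=\gamma(\tau)$ and $L=\log(R/r)$. For $0<y<L$, the components of $D_\tau\cap\partial B(z,re^y)$ are crosscuts, which we call arcs of level $y$.

Suppose that $I$ and $O$ realize the event. Consider the component of $D_\tau\cap B(z,re^y)$ that contains $I$. Exactly one arc $S_y$ of level $y$ on its boundary separates it from $O$. Let $\theta(y)\le2\pi$ be the angular length of $S_y$. This is the setting of Ahlfors' distortion theorem: $\theta$ is measurable, $S_u$ separates $S_y$ from $S_{y'}$ for $y<u<y'$, and the quadrilateral between $S_y$ and $S_{y'}$ has modulus at least $\int_y^{y'}du/\theta(u)$ \cite[Chapter~4]{Ahl}. Each of these quadrilaterals is crossed three times.

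For $k\ge0$ let $E_k=\{y:\pi2^{-k}<\theta(y)\le2\pi2^{-k}\}$. Since $\sum_k2^{-k/2}<4$, there is $k$ with $|E_k|\ge L2^{-k/2}/4$. Divide this $E_k$ into three consecutive parts of equal measure. If $y$ is in the first part and $y'$ in the last, then the modulus above is at least
\[
m_k=L2^{k/2}/(24\pi).
\]

Now define, without reference to $I$ and $O$, the number $Y_k(y,y')$ of quadrilaterals that are crossed three times, have modulus at least $m_k$, and have as ends two arcs of levels $y,y'$ and of angular length greater than $\pi2^{-k}$. Each level has at most $2^{k+1}$ such arcs, so $\E Y_k(y,y')\le4^{k+1}Ke^{-\eps m_k}$. We have shown that on $F_\tau(r,R)$ some $k$ satisfies $\iint Y_k\,dy\,dy'\ge L^22^{-k}/144$. By Markov's inequality, the probability of this is at most
\[
576\,K\sum_{k\ge0}8^k\exp\big(-\eps L2^{k/2}/(24\pi)\big),
\]
which tends to zero as $L\to\infty$.
\end{proof}

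\section{Proof of the main theorem}\label{sec:proof}

In this section $\Sigma$ satisfies Conditions T and V. Tightness comes from a recursive inequality for the number of crossings of a strip. The rest is a pathwise analysis of the limit, with one probabilistic input: a prescribed boundary point is not visited twice.

\subsection{Crossings of a strip and tightness}

Fix $\P\in\Sigma$ and a stopping time $\zeta$. An \emph{excursion} in a strip $\{a<\real z<b\}$ is the restriction of $\gamma$ to a maximal time interval spent in the strip. Let $N(a,b)$ be the number of excursions that join the two boundary lines and are completed by time $\zeta$.

\begin{lemma}\label{lem:rec}
Let $\ell=b-a\le1$, $a'=a+\ell/3$, $b'=b-\ell/3$ and $0<\theta<1/4$. Suppose that almost surely neither $a$ nor $b$ is a local extreme value of $\real\gamma$. Then
\[
\E N(a,b)\le\frac{14}{\theta\ell}+3\,\omega\Big(\frac1{4\theta}\Big)\,\E\big[N(a,a')+N(b',b)\big].
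\]
\end{lemma}

\begin{proof}
Put $w=\theta\ell$. A \emph{trial} is a time $\sigma\le\zeta$ at which $\gamma$ completes an excursion counted in $N(a,a')$ or $N(b',b)$. The trial is \emph{bad} if $F_\sigma(w,\ell/4)$ occurs. Successive trials are stopping times. By Lemma~\ref{lem:geom}, the number $Y$ of bad trials satisfies
\[
\E Y\le\omega\big(1/(4\theta)\big)\,\E[N(a,a')+N(b',b)].
\]
It is therefore enough to prove the deterministic bound $N(a,b)\le3(Y+4/w)+2$.

Let $S$ be the open strip between the lines $\real z=a$ and $\real z=b$. By the assumption on $a$ and $b$, distinct excursions in $S$ have disjoint closures. List those counted in $N(a,b)$ as $\eta_1,\eta_2,\dots$, from bottom to top. For $3j\le N(a,b)$, let the \emph{band} $G_j$ be the part of $S$ between $\eta_{3j-2}$ and $\eta_{3j}$, these two arcs included. The bands are disjoint and do not contain $\gamma(0)$.

Let $p_i$ be the first point of $\eta_i$ on $\{\real z=a'\}$, counted from its left end. Let $q_i$ be its first point on $\{\real z=b'\}$, counted from its right end. Disjoint crosscuts of a strip have the same order at both ends, so the $p_i$ are in increasing order of height, and so are the $q_i$. Call $G_j$ \emph{thin} if both segments $[p_{3j-2},p_{3j}]$ and $[q_{3j-2},q_{3j}]$ are shorter than $w$. All but at most $4/w$ bands are thin. We finish by finding, for each thin band $G_j$, a bad trial $\sigma$ with $\gamma(\sigma)\in G_j$.

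Let $\sigma$ be the first time at which $\gamma$ meets the compact set
\[
M=G_j\cap\{a'\le\real z\le b'\}.
\]
Clearly $\sigma\le\zeta$. The excursion in $S$ that is under way at time $\sigma$ lies in $G_j$, because $\gamma$ is simple. So it began on $\partial S$, and by symmetry we may assume that it began on the left line. Then $\sigma$ is the first time at which this excursion reaches $\{\real z=a'\}$. Hence $\sigma$ is a trial. The ordering of disjoint crosscuts also gives $\gamma(\sigma)\in[p_{3j-2},p_{3j}]$.

The segment $[p_{3j-2},p_{3j}]$ contains a subsegment $I_0$ that joins $\eta_{3j-2}$ to $\eta_{3j}$ within $G_j$. Similarly, $[q_{3j-2},q_{3j}]$ contains such a subsegment $O_0$. Both meet all three excursions $\eta_{3j-2},\eta_{3j-1},\eta_{3j}$. Both lie in $M$, so they avoid $\gamma[0,\sigma)$. Thus $O_0$ lies in one component $O$ of $D_\sigma\setminus\overline{B(\gamma(\sigma),\ell/4)}$.

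If $\gamma(\sigma)\notin I_0$, then likewise $I_0$ lies in one component $I$ of $D_\sigma\cap B(\gamma(\sigma),w)$. If $\gamma(\sigma)\in I_0$, recall that $\gamma(\sigma)$ is the free end of a Jordan arc. All points of $D_\sigma$ close to it therefore belong to one such component $I$, which contains $I_0\setminus\{\gamma(\sigma)\}$ and the part of the curve just after $\sigma$. In both cases, each of the three excursions joins $I$ to $O$ after time $\sigma$. So the trial $\sigma$ is bad.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tort}, of tightness and of (i)]
A real function has only countably many local extreme values. By Fubini's theorem there is $\xi$ such that almost surely none of the numbers $\xi+k3^{-j}$ is a local extreme value of $\real\gamma$. Take $p\ge1$ from Condition~V, and let $\zeta$ be the infimum of the times $t$ with $V_p(\gamma|_{[0,t]})>n$, or $1$ if there are none. Put
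\[
e_j=\max_k\E N\big(\xi+k3^{-j},\,\xi+(k+1)3^{-j}\big),\qquad j\ge0.
\]
Then $e_j\le n3^{pj}$, and Lemma~\ref{lem:rec} gives
\[
e_j\le14\,\theta^{-1}3^j+6\,\omega\big(1/(4\theta)\big)\,e_{j+1}.
\]
First choose $\theta$ with $6\omega\le3^{-p-1}$. Iteration shows that $e_j=O(3^j)$. Knowing this, we can iterate again, now with $\theta=\theta(K,\eps)$ chosen so that $6\omega\le1/9$. The result is $e_j\le21\,\theta^{-1}3^j$, which involves neither $p$ nor $n$. Let $n\to\infty$ to get the same bound for the whole curve. Horizontal strips are treated in the same way.

Choose $j$ with $\ell/12<3^{-j}\le\ell/4$. An arc of diameter at least $\ell$ crosses one of the $O(1/\ell)$ vertical or horizontal grid strips of width $3^{-j}$ that meet $\disc$. This proves \eqref{eq:tort}.

For every $q\ge1$,
\begin{equation}\label{eq:var}
V_q(\gamma)\le\sum_{j\ge0}2^{-(j-1)q}\,\NN(2^{-j}).
\end{equation}
So $\E V_q$ is bounded over $\Sigma$ for each $q>2$. A curve with $V_q\le M$ can be parametrized so that $|\gamma(t)-\gamma(s)|^q\le M|t-s|$, and $V_q$ is lower semicontinuous on $X$. This gives tightness and the H\"older property of the limits.

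Finally, suppose that a limit curve visits $1$ before its end. Then there is an integer $\rho$ such that, for every $R>\rho$, it visits $\{|\Phi|>R\}$ and later $\{|\Phi|<\rho\}$. This is an open condition on curves. For a curve from $\Sigma$ it forces three crossings of $\Phi^{-1}(\half\cap A(0,\rho,R))$. Its probability under the limit law is therefore at most $K(\rho/R)^{\eps/\pi}$. Let $R\to\infty$.
\end{proof}

\subsection{The Loewner chain of a limit curve}

Until the end of Section~\ref{ssec:hidden} we work in $\half$ and write $\gamma$ for $\hat\gamma$. The next lemma is deterministic. For related results on limits whose hulls increase strictly, see \cite[Appendix~A.2]{KS} and \cite{Yuan}.

\begin{lemma}\label{lem:loops}
Let $\gamma_n:[0,1)\to\overline\half$ be simple curves growing from $0$ into $\half$, possibly after an initial pause. Suppose that $\gamma_n\to\gamma$ locally uniformly, that $\gamma(t)\to\infty$ as $t\to1$, and that the driving functions $W^n$ converge to $W$ locally uniformly on $[0,\infty)$.

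Then $\upsilon$ maps $[0,1)$ continuously onto $[0,\infty)$, and $H_t$ is the Loewner domain of $W$ at time $\upsilon(t)$. If $\upsilon^{-1}(u)=[s,t]$, then $\gamma(s)=\gamma(t)$. This common value $\eta(u)$ is continuous in $u$, and $\eta$ generates the chain.
\end{lemma}

\begin{proof}
The continuity of $\upsilon$ and the description of $H_t$ follow from (A2). By (A3), applied to $\gamma_n$, a bound on $\upsilon$ would give a bound on $\gamma$. So $\upsilon(t)\to\infty$.

Let $g_u$ be the Loewner maps of $W$, and $f_u=g_u^{-1}$. By (A1), $f_u$ is continuous on $\overline\half$. We show that $\gamma(s)$ and $\gamma(t)$ both equal $f_u(W_u)$.

For $t'>t$ we have $H_{t'}\subsetneq H_t$, so there is a point $z\in H_t\cap\partial H_{t'}$. It lies on $\gamma[t,t']$. As $t'\downarrow t$ we have $z\to\gamma(t)$, while $g_u(z)\to W_u$ by (A3). Hence $\gamma(t)=f_u(W_u)$.

The claim for $s=0$ is trivial. If $s>0$, take $s'<s$ and a point $z\in H_{s'}\cap\partial H_s\subset\gamma[s',s]$. Approach $z$ from within $H_s$ and use (A3) between the times $\upsilon(s')$ and $u$. This gives a real $x$ with $f_u(x)=z$, where $x\to W_u$ as $s'\uparrow s$. Hence $\gamma(s)=f_u(W_u)$.

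The left end of $\upsilon^{-1}(u)$ is left-continuous in $u$, and the right end is right-continuous. So $\eta$ is continuous. Now let $t<1$ be arbitrary, let $z\in\half\cap\partial H_t$, and let $t_0$ be the first visit of $\gamma$ to $z$. For $t'<t_0$ we have $z\in H_{t'}\setminus H_{t_0}$, so $\upsilon(t')<\upsilon(t_0)$. Hence $z=\eta(\upsilon(t_0))$. We conclude that
\[
\half\cap\partial H_t\subset\eta[0,\upsilon(t)]\subset\gamma[0,t],
\]
so $\eta$ generates the chain.
\end{proof}

The last inclusion also shows that every bounded component of $\half\setminus\gamma[0,t]$ lies in a bubble of $\eta$.

\subsection{Boundary points are visited once}\label{ssec:once}

Let $(\gamma_n,W^n)$, with the laws of $\gamma_n$ in $\Sigma$, converge in law to $(\gamma,W)$. By Skorokhod's theorem we may assume almost sure convergence. We choose parametrizations in which the curves converge uniformly in the disc.

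For $m\ge1$, let $0=\tau^n_{m,0}\le\tau^n_{m,1}\le\cdots$ be the successive times at which the $n$th curve has moved by $2^{-m}$ in the disc; they equal $1$ once the curve has ended. Enumerate by $i\ge1$ all triples $(m,k,x)$ with $x\ne0$ rational. Let $Z_{n,i}$ be the number of $j\ge1$ for which $\gamma_n^{\tau}$, with $\tau=\tau^n_{m,k}$, crosses $A(x,4^{-j},2^{-j})$ three times. Put $Z_{n,i}=0$ if $\tau=1$. Condition~T gives
\[
\E Z_{n,i}\le K\sum_{j\ge1}2^{-\eps j/\pi}.
\]
By Fatou's lemma, $\liminf_n\sum_i2^{-i}Z_{n,i}<\infty$ almost surely.

Fix an outcome with this property and with (i). From now on we pass freely to subsequences, which may depend on the outcome. We may assume that each $Z_{n,i}$ is bounded in $n$ and that each $\tau^n_{m,k}$ converges. Call the limits that are less than $1$ \emph{good times}. They include $0$. They are dense, because the curves are equicontinuous and $\gamma$ is constant on no interval.

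Let $v$ be a good time, and let $v_n\to v$ be a corresponding sequence $\tau^n_{m,k}$. Extend $\gamma_n^{v_n}$ by $0$ on $[0,v_n]$. By (A4) these curves are locally equicontinuous on $[0,1)$. So we may assume that they converge to a path $\gamma^v$, for all good $v$ at once. Put $h_v=g_{\upsilon(v)}-W_{\upsilon(v)}$. By (A2),
\begin{equation}\label{eq:lift}
\gamma^v(t)=h_v(\gamma(t))\qquad\text{whenever }\gamma(t)\in H_v.
\end{equation}
Lemma~\ref{lem:loops} applies to $\gamma^v$, with the driving function $W_{\upsilon(v)+\cdot}-W_{\upsilon(v)}$ and the capacity $(\upsilon(t)-\upsilon(v))_+$.

\begin{lemma}\label{lem:once}
Let $v$ be a good time and $x\ne0$ a rational number. If $\gamma^v(t_1)=\gamma^v(t_2)=x$, then $\gamma^v$ is constant between $t_1$ and $t_2$.
\end{lemma}

\begin{proof}
Otherwise $\gamma^v$ goes from $0$ to $x$, leaves $x$ and comes back. For each large $j$, the curve $\gamma_n^{v_n}$ then crosses $A(x,4^{-j},2^{-j})$ three times as soon as $n$ is large. So the corresponding $Z_{n,i}$ is unbounded.
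\end{proof}

\subsection{Locating the hidden arcs}\label{ssec:hidden}

A hidden arc may run in a fjord whose width vanishes in the limit. Such an arc retraces the past. The following lemma finds an earlier time at which part of its route is exposed on the boundary of the remaining domain.

\begin{lemma}\label{lem:expose}
Let $s<s_1<t_1<1$, and suppose that $\alpha=\gamma[s_1,t_1]$ lies in $\half\cap\gamma[0,s]$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha$ shares a nondegenerate continuum with the closure of a bubble of $\eta$;
\item[(b)] there are a good time $v<s_1$ and an open interval $J\subset\R$ such that $J\subset\gamma^v[s_1,t_1]$ and $h_v^{-1}(J)\subset\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a good time $v$, write $d(z)=\dist(z,\gamma[0,v])$ and $d_n(z)=\dist(z,\gamma_n[0,v_n])$, so that $d_n\to d$. We first find a good time $v<s_1$, a disc $B$ with $\overline B\subset\half$, and a component $V\ne B$ of $B\setminus\gamma[0,v]$ with the following property.
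\begin{itemize}
\item[($*$)] For all $z$ in a dense subset of $V$: if $d(z)<\dist(z,\partial B)$, then $B(z,d_n(z))$ meets $\gamma_n[s_1,t_1]$ for all large $n$.
\end{itemize}

\emph{Case 1: $\alpha$ contains a closed disc $\overline B$.} Then $\gamma$ enters $B$ before time $s$. Take a good time $v$ just after the first entrance, so that $\gamma[0,v]$ meets $B$ without covering it. Any component $V$ will do, since $V\subset\alpha$.

\emph{Case 2: $\alpha$ has empty interior.} Choose an open straight strip $S$ such that $\alpha$ has points on both sides of $\overline S$. For large $n$, the arc $\gamma_n[s_1,t_1]$ contains a crosscut $\alpha_n$ of $S$, which divides $S$ into two parts $S_n^+$ and $S_n^-$, labelled by the two ends of $S$. Along a subsequence, $\alpha_n$ converges to a subarc $\alpha'$ of $\alpha$. Along a further subsequence, each component of $S\setminus\alpha'$ has a sign $\pm$ such that its compact subsets eventually lie in $S_n^\pm$. Let $S^\pm$ be the union of the components of sign $\pm$.

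Fix a narrower open strip $S'$ with $\overline{S'}\subset S$. Both $S^+$ and $S^-$ meet $S'$, and their union is dense in $S'$. Since $S'$ is connected, the set
\[
\Gamma=S'\cap\overline{S^+}\cap\overline{S^-}
\]
is nonempty. Moreover, $\Gamma\subset\alpha\subset\gamma[0,s]$.

Choose good times $0=u_0<\dots<u_m$ with $s\le u_m<s_1$ such that each $\gamma[u_{i-1},u_i]$ has diameter less than $\dist(S',\partial S)$. Let $i\ge1$ be the least index for which $\gamma[0,u_i]$ contains a nonempty relatively open subset of $\Gamma$, and put $v=u_i$. That subset is not contained in $\gamma[0,u_{i-1}]$. So there is a disc $B$, centred on $\Gamma$, with
\[
\overline B\subset(S'\cap\half)\setminus\gamma[0,u_{i-1}],\qquad\Gamma\cap B\subset\gamma[0,v].
\]
For large $n$, the arc $\gamma_n[u_{i-1},v_n]$ lies in $S$. It avoids $\alpha_n$, because $\gamma_n$ is simple. Passing to a subsequence, we may assume that it lies in $S_n^-$, say. Then $B\cap\gamma_n[0,v_n]\subset S_n^-$, and $B\cap S^+$ is disjoint from $\gamma[0,v]$.

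Let $V$ be a component of $B\setminus\gamma[0,v]$ that meets $S^+$. It is connected and avoids $\Gamma$, so it avoids $\overline{S^-}$. Therefore $S^+$ is dense in $V$. Let $z\in V\cap S^+$ with $d(z)<\dist(z,\partial B)$. For large $n$, the point $z$ is in $S_n^+$, whereas the nearest point of $\gamma_n[0,v_n]$ is in $B$, hence in $S_n^-$. The segment between them meets $\alpha_n$. This proves ($*$).

\emph{Conclusion.} Let $\Omega$ be the component of $\half\setminus\gamma[0,v]$ that contains $V$, and let $f:\half\to\Omega$ be conformal. If $\Omega=H_v$, take $f=h_v^{-1}$. By (A1), $f$ is continuous up to the boundary. Since $V\neq B$, there is a boundary point $x_0$ of $\half$ in the closure of $f^{-1}(V)$ with $f(x_0)\in B$. We may assume $x_0\ne\infty$; for $\Omega=H_v$ this is automatic. A small half-disc at $x_0$ is mapped into $B$ together with its closure, and so its interior is mapped into $V$. Let $J$ be its open base.

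Let $x\in J$. Take points $z$ from the dense set in ($*$) with $f^{-1}(z)\to x$. Then $d(z)\to0$ and $\dist(z,\alpha)\le d(z)$, so $f(x)\in\alpha$. If $\Omega$ is bounded, this gives (a).

If $\Omega=H_v$, apply (A4) to the disc $B(z,d_n(z))$, which lies in $\half\setminus\gamma_n[0,v_n]$, and let $n\to\infty$. We obtain
\[
\dist\big(h_v(z),\gamma^v[s_1,t_1]\big)\le C\sqrt{d(z)},
\]
with $C$ independent of $z$. Hence $x\in\gamma^v[s_1,t_1]$, which gives (b).
\end{proof}

\begin{proof}[Proof of (ii)--(iv) in Theorem~\ref{thm:main}]
Statement (ii) is Lemma~\ref{lem:loops}, and (iv) follows from (ii) and (iii).

To prove (iii), let $[s,t]$ be a level set of $\upsilon$, and let $\alpha=\gamma[s_1,t_1]$ with $s<s_1<t_1\le t$. The arc $\alpha$ avoids $H_t=H_s$. If it has a point outside $\gamma[0,s]\cup\R$, then it enters a bubble, and we are done. If $\alpha\subset\R$, then alternative (b) of Lemma~\ref{lem:expose} holds with $v=0$. Otherwise the lemma applies to a subarc of $\alpha$. So we may assume (b).

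By Lemma~\ref{lem:loops}, $\gamma^v[s,t]$ is a closed loop. It avoids the unbounded component $\tilde H=h_v(H_s)$ of $\half\setminus\gamma^v[0,s]$. Pick a rational $x\in J$ different from $0$ and $\gamma^v(s)$. The path $\gamma^v$ visits $x$ after time $s$, so $x\notin\gamma^v[0,s]$ by Lemma~\ref{lem:once}. Let $U$ be an open half-disc at $x$, with base in $J$, whose closure avoids $\gamma^v[0,s]$.

Suppose that $U\subset\tilde H$. Join $x$ to $\infty$ by a simple path in $\tilde H$. The loop covers $J$, so it visits both sides of this path, and it can change sides only at $x$. Its base point is not $x$. It therefore passes through $x$ twice, with a nonconstant arc in between. This contradicts Lemma~\ref{lem:once}.

Hence $U\cap\tilde H=\emptyset$. The connected set $h_v^{-1}(U)$ then avoids $H_s$, and by \eqref{eq:lift} it avoids $\gamma[0,s]$. So it lies in a bubble. Its closure contains the image of the base of $U$, which is a nondegenerate continuum in $\alpha$.
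\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary~\ref{cor:sle}]
The pairs $(\gamma_n,W^n)$ are tight. In any subsequential limit, $\eta$ is the SLE$(\kappa)$ curve. For $\kappa\le4$ it is simple and stays in $\half$ after time zero, so it has no bubbles. For $\kappa\ge8$ it fills $\half$ \cite{RS,LSW}. Since $\eta[u,\infty)$ lies in the closure of the Loewner domain at time $u$, a bubble would never be visited. So there are no bubbles in this case either.

By (iv), $\upsilon$ is a homeomorphism of $[0,1]$ onto $[0,\infty]$. In the coupling of Section~\ref{ssec:once}, the capacities $\upsilon_n$ converge to $\upsilon$ pointwise. By monotonicity, $\upsilon_n^{-1}\to\upsilon^{-1}$ uniformly. Hence $\gamma_n\circ\upsilon_n^{-1}\to\Phi^{-1}\circ\eta$ uniformly. The limit law does not depend on the subsequence.
\end{proof}

\section{Optimal regularity under Condition G}\label{sec:sharp}

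\subsection{A H\"older exponent above one half}

Condition~G allows deterministic curves, so it gives no bound on the probability of hitting a small disc. We use porosity instead. The step from box counting to tortuosity follows \cite{AB}; Werness \cite{Wer} used the results of \cite{AB} in a similar way for SLE.

\begin{lemma}\label{lem:por}
There is an integer $m\ge2$ with the following property. Divide a closed square $S$ into $m^2$ congruent closed squares. Then for every $\P\in\Sigma$,
\[
\P(\gamma\text{ meets all of them})\le\tfrac12\,\P(\gamma\text{ meets }S).
\]
\end{lemma}

\begin{proof}
Let $z$ be the centre and $\rho$ the side of $S$. We shall choose constants $\delta\le1/10$ and $m\ge10/\delta$. If $\overline{B(z,\delta\rho)}\not\subset\disc$, then by convexity one of the corner squares lies outside $\overline\disc$, and there is nothing to prove. Otherwise let $\sigma$ be the hitting time of this closed disc. If the disc is never hit, then a square containing $z$ is missed.

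Suppose that it is hit, so that $\dist(z,\partial D_\sigma)=\delta\rho$. Let $\psi:D_\sigma\to\half$ be the map that sends $\gamma[\sigma,1]$ to $\gamma^\sigma$, and write $\psi(z)=x+iy$. Fix $A$ with $K_1(2/A)^\Delta\le1/2$. Choose $x'\in\{x-Ay,x+Ay\}$ with $|x'|\ge Ay$. By \eqref{eq:G1}, with conditional probability at least $1/2$, the curve $\gamma^\sigma$ avoids $B'=B(x'+iy,y/2)$. In that case all of $\gamma$ avoids $\psi^{-1}(B')$.

The disc $B'$ has a fixed hyperbolic radius, and its centre is within hyperbolic distance $A$ of $\psi(z)$. By Koebe's theorems, $\psi^{-1}(B')$ lies in $B(z,C_A\delta\rho)$ and contains a disc of radius $\delta\rho/C_A$. Choose $\delta$ with $C_A\delta<1/2$. Then choose $m$ so large that such a disc contains one of the small squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Divide $[-1,1]^2$ into $m^{2j}$ squares of side $r_j=2m^{-j}$, and let $N_j$ be the number of them met by $\gamma$. Lemma~\ref{lem:por} gives $\E N_{j+1}\le(m^2-\frac12)\E N_j$. So $\E N_j\le m^{jd}$ for some $d<2$.

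Choose $q<2$ and $\theta<1$ with $q\theta>d$, and then $k$ with $(1-\theta)\Delta_k\ge3$. Put $\ell_j=m^{-j\theta}$. For large $j$, consider the event that $N_j>\ell_j^{-q}$, or that $A(z,r_j,\ell_j/3)$ is crossed $k$ times for the centre $z$ of some square. By Markov's inequality and \eqref{eq:H1}, its probability is at most
\[
m^{-j(q\theta-d)}+Cm^{-j},
\]
which is summable in $j$. An arc of diameter at least $\ell_j$ crosses the annulus around the square in which it starts. Outside the event we therefore have $\NN(\ell_j)\le k\ell_j^{-q}$. It follows that $\sup_{\ell\le1}\ell^q\NN(\ell)$ is tight. By \eqref{eq:var}, $V_p$ is tight for $q<p<2$. The statement about limits follows by lower semicontinuity.
\end{proof}

\subsection{Gaussian bounds for the driving process}

Here time is measured by capacity. Apply the exponential moment bound of \cite{KS} to the conditional law of $\gamma^\tau$. It gives $L$ such that, for all finite stopping times $\tau$ and all $h>0$,
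\begin{equation}\label{eq:W}
\P\Big(\max_{u\le h}|W_{\tau+u}-W_\tau|\ge L\sqrt h\ \Big|\ \F_\tau\Big)\le\frac12 .
\end{equation}
Only this consequence of Condition~G is needed. The proof chains exit times, a device familiar from heat kernel estimates \cite{BB}; compare also \cite[Section~3.2]{HY}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We claim that for $s\ge0$ and $t,x>0$,
\begin{equation}\label{eq:gauss}
\P\Big(\max_{u\le t}|W_{s+u}-W_s|\ge x\Big)\le2\exp\Big(-\frac{x^2}{32L^2t}\Big).
\end{equation}
Let $n=\lfloor x^2/(4L^2t)\rfloor$; the claim is trivial if $n=0$. Put $\sigma_0=s$, and let $\sigma_j$ be the first time after $\sigma_{j-1}$ at which $|W-W_{\sigma_{j-1}}|=x/n$. Call step $j$ \emph{slow} if $\sigma_j=\infty$ or $\sigma_j-\sigma_{j-1}>4t/n$. Since $x/n\ge L\sqrt{4t/n}$, each step is slow with conditional probability at least $1/2$, by \eqref{eq:W}. On the event in \eqref{eq:gauss} we have $\sigma_n\le s+t$, so at most $n/4$ of the first $n$ steps are slow. By Hoeffding's inequality this has probability at most $e^{-n/8}$, which proves \eqref{eq:gauss}.

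As \eqref{eq:W} is invariant under Brownian scaling, we may take $t=1$ in \eqref{eq:levy}. Suppose that the ratio there exceeds $\lambda^2$ for some $u,u'$ with $2^{-k-1}<u'-u\le2^{-k}$. Then on one of the intervals $[j2^{-k},(j+2)2^{-k}]$, $0\le j<2^k$, the process moves at least $\frac14\lambda\sqrt{(k+1)2^{-k}}$ from its initial value. By \eqref{eq:gauss}, the probability that this happens for some $k\ge0$ is at most
\[
\sum_{k\ge0}2^{k+1}\exp\big(-(k+1)\lambda^2/(32L)^2\big).
\]
This Gaussian tail proves \eqref{eq:levy} on $\Sigma$, and Fatou's lemma extends it to the limits. The last assertion follows because $u\log(et/u)\le t$ for $u\le t$.
\end{proof}

\section{The uniform spanning tree and Condition T}\label{sec:ust}

\subsection{The Peano curve}

We follow \cite[Section~4.1]{LSW}. Let $U$ be a Jordan domain bounded by a path $\TT_0$ in $\Z^2$, a path $\TT_0^*$ in the dual lattice, and two diagonal segments of length $1/\sqrt2$ joining their ends. Let $a$ and $b$ be the midpoints of these segments. Let $\TT$ be the uniform spanning tree of the part of $\Z^2$ in $\overline U$, conditioned to contain $\TT_0$, and let $\TT^*\supset\TT_0^*$ be the dual tree.

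The squares of the grid $\frac12\Z^2$ are called \emph{cells}. Each has one primal and one dual corner. The Peano curve $\gamma$ runs from $a$ to $b$ between $\TT$ and $\TT^*$. It passes once through the centre of each cell of $U$, separating these two corners, and it crosses each edge of $\Z^2$ at most twice.

Condition on $\F_\tau$ and write $U_\tau=U\setminus\gamma[0,\tau]$. The tip and $b$ divide its boundary into the \emph{wired} arc, which contains $\TT_0$, and the \emph{free} arc. The edges along which the curve has run extend $\TT_0$ and $\TT_0^*$ to trees $\TT_\tau$ and $\TT^*_\tau$. Conditionally, $\TT$ is the uniform spanning tree of the graph in which $\TT_\tau$ is contracted and the edges dual to $\TT_\tau^*$ are deleted \cite[Lemma~4.1]{LSW}. The dual statement holds for $\TT^*$.

We sample $\TT$ by Wilson's algorithm, in its form with independent stacks at the vertices \cite{Wil}. The resulting tree does not depend on the order in which branches are explored.

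A \emph{gate} of a quadrilateral is a path in it that joins its sides and meets $\gamma(\tau,1)$ at most twice. A gate rules out three crossings. This is the ``confining layer'' of \cite[Section~4.6]{KS}, where the required estimate is stated without proof for quadrilaterals with two wired sides.

\subsection{Verifying Condition T}

\begin{proof}[Proof of Proposition~\ref{prop:ust}]
Let $M$ be a large constant. Cut from the given quadrilateral $Q_0$ of $U_\tau$ a sequence of $n=\lfloor m(Q_0)/M\rfloor$ quadrilaterals of modulus $M$. Discard those, at most four, that have the tip or $b$ on their boundary. Each side of a remaining one is entirely wired or entirely free. Exchanging primal and dual if necessary, we may assume that at least $(n-4)/2$ of them have a wired side.

Let $Q$ be one of these. We show that either $Q$ cannot be crossed three times at all, or the stacks in $Q$ alone produce a gate with probability at least $1/2$. By independence, $Q_0$ is then crossed three times with probability at most $2^{-(n-4)/2}$, as required.

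\emph{Step 1: an annulus.} This step is adapted from \cite[Section~2.2]{KS}. Let $d$ be the infimum of the lengths of paths joining the sides in $Q$. Let $\sigma_0$ be such a crosscut of length less than $2d$, and let $z\in\sigma_0$. If a crossing of $Q$ has diameter $D$, take the metric equal to $1$ on its $d$-neighbourhood and $0$ elsewhere. Every path between the sides has length at least $d$ in this metric, so $1/M\ge d^2/(D+2d)^2$. Thus $D\ge2R$, where $R=(\sqrt M-2)d/2$.

If $d<10^{-3}$, then near $z$ the curve consists of at most two segments meeting at a vertex. It cannot cross $A(z,2d,10d)$ three times, so it cannot cross $Q$ three times. Assume that $d\ge10^{-3}$, and put
\[
r=10^4d\ge10,\qquad\Lambda=\sqrt{R/r},\qquad A=A(z,r,R).
\]
The number $\Lambda$ depends only on $M$ and tends to infinity with it.

Since $D\ge 2R$, one end of $Q$ cannot be reached from $\sigma_0$ within $Q\cap B(z,R)$. Let $V$ be the set of points of $A$ that lie between $\sigma_0$ and this end and can be so reached. Then $V\subset Q$ is a union of components of $U_\tau\cap A$. For each $\rho\in(r,R)$, some arc $\sigma_\rho\subset V$ of $\partial B(z,\rho)$ separates $\sigma_0$ from that end, and so joins the sides of $Q$.

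We stop all random walks when they come within distance $3$ of $\partial A$, and say that they \emph{escape}. Until then, a walk started in $V$ uses only stacks in $V$. The edge that $\gamma$ is traversing at time $\tau$, and the cells at the tip and at $b$, play no role, since they can meet $V$ only near $\partial A$.

\emph{Step 2: lattice paths.} Every vertex of $\TT_\tau$ lies on the wired arc, or is linked to it by a path of length less than $1$ that avoids $\gamma(\tau,1)$. Call a primal vertex \emph{free} if it is linked to the free arc by a path in $U_\tau$, of length at most $2$, that meets $\gamma(\tau,1)$ at most once.

Follow an arc $\sigma_\rho$ from a wired side, perturbing it so that it avoids the corners of cells. Record the primal corners of the cells that it traverses. The first one is in $\TT_\tau$. Each cell already visited by $\gamma$ is cut into a primal part, bordering the wired arc, and a dual part, bordering the free arc. As long as $\sigma_\rho$ has neither entered a dual part nor touched $\TT_\tau^*$, each recorded vertex is joined to $\sigma_\rho$ within its cell, and consecutive vertices coincide or span an undeleted edge. If either event happens, the last recorded vertex is free.

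After erasing loops we thus have a lattice path $\pi_\rho$ of at most $C\rho$ undeleted edges, within distance $1$ of $\sigma_\rho$, that starts in $\TT_\tau$. If the other side of $Q$ is free, then $\pi_\rho$ ends at a free vertex. If the other side is wired, there are no free vertices in $V$ away from $\partial A$, and $\pi_\rho$ ends at a vertex of $\TT_\tau$ linked to that side.

\emph{Step 3: two wired sides.} Run Wilson's algorithm from the middle vertex of $\pi_{\Lambda r}$. Unless the walk escapes, this vertex becomes joined to one of the sides by a path that avoids $\gamma(\tau,1)$. Keep a half of $\pi_{\Lambda r}$ whose end vertices are joined to different sides, and repeat. If no walk escapes, we arrive at two neighbours joined to different sides. Together with the edge between them, their paths form a gate.

No deleted edge is met, so the walks are simple random walks on $\Z^2$. The $j$th walk starts near the middle circle of $A$, within distance $C\Lambda r2^{-j}$ of the tree built so far. That tree is connected and comes within distance $2$ of both boundary circles of $A$. By the discrete Beurling estimate, the walk escapes with probability at most $C\min(2^{-cj},\Lambda^{-c})$. The sum over $j$ is less than $1/2$ for large $M$.

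\emph{Step 4: one wired and one free side.} For a vertex $x$ in $V$, let $u(x)$ be the probability that the walk from $x$ escapes before hitting $\TT_\tau$; put $u=0$ on $\TT_\tau$. It suffices to find a free vertex with $u\le1/2$, since its branch then yields a gate with probability at least $1/2$.

Let $\psi$ be the radial function that equals $1$ on $A(z,4r,R/4)$, vanishes outside $A(z,2r,R/2)$, and is linear in between. Let $\mathcal E$ be the Dirichlet form over the undeleted edges with an endpoint in $V\setminus\TT_\tau$. The function $u$ is harmonic wherever $\psi u\ne0$, so $\mathcal E(u,\psi^2u)=0$. Hence
\[
\mathcal E(\psi u,\psi u)=\sum_{xy}u(x)u(y)\big(\psi(x)-\psi(y)\big)^2\le C.
\]
The paths $\pi_\rho$ with $\rho\in10\Z\cap(5r,R/5)$ are disjoint. If $u>1/2$ at all their free ends, the Cauchy--Schwarz inequality gives
\[
\mathcal E(\psi u,\psi u)\ge\sum_\rho\frac c\rho\ge c'\log\Lambda .
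\]
For large $M$ this is a contradiction.
\end{proof}

\appendix

\section{Facts about conformal maps and Loewner chains}

For a hull $K$, let $g_K:\half\setminus K\to\half$ be the conformal map with $g_K(z)-z\to0$ at infinity. The Loewner maps of a continuous function $W$ solve $\partial_ug_u=2/(g_u-W_u)$ with $g_0(z)=z$; their hulls are denoted by $K_u$.

\begin{enumerate}
\item[(A1)] Let $\gamma$ be a path in $\overline\half$ starting at $0$. Each component of $\half\setminus\gamma[0,t]$ is simply connected and has a locally connected boundary. A conformal map of $\half$ onto it extends continuously to the boundary, and is constant on no interval \cite[Chapters~1 and~2]{Pom}.

\item[(A2)] If such paths $\gamma_n$ converge uniformly to $\gamma$, and $t_n\to t$, then the unbounded component of $\half\setminus\gamma_n[0,t_n]$ converges to that of $\half\setminus\gamma[0,t]$ in the sense of Carath\'eodory. The normalized maps and the capacities converge as well. In the same sense, $g_u$ depends continuously on $u$ and $W$. See \cite[Appendix~A.2]{KS} and \cite[Section~4.7]{Law}.

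\item[(A3)] Let $u<u'$, and let $\rho=4\max\big(\sqrt{u'-u},\ \max_{[u,u']}|W-W_u|\big)$. The hull $K=g_u(K_{u'}\setminus K_u)$ lies in $\overline{B(W_u,\rho)}$, and $|g_K(z)-z|\le3\rho$ on $\half\setminus K$ \cite[Lemma~4.13 and (3.12)]{Law}.

\item[(A4)] If a hull $K$ and a connected set $E\subset\half\setminus K$ both lie in $B(0,\rho)$, then $\diam g_K(E)\le C\sqrt{\rho\,\diam E}$ with an absolute constant $C$. This follows from Beurling's estimate \cite[Lemma~4.5]{LMR}.
\end{enumerate}

\end{document}
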